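# Fooling automata in parallel with almost linear dependence on the input length

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and new results

### Setting

Let $x_1,\dots,x_n$ be independent, with $x_t\sim\Omega_t$ taking at most $\sigma$ values, all of positive probability. We are given $\ell$ layered deterministic automata that read these variables in order. Each has at most $\eta$ states per layer and real weights on its final states.

A *test* is an automaton together with a start state. Its value $f(x)$ is the weight of the final state. Write $F(s,x)$ for the state reached from $s$ on a string $x$, and $V_t(s)$ for the expected final weight from state $s$ of layer $t$. For a test $f$, put
$$R=\max f-\min f,\qquad c_t=\max_{s,a,a'}|V_t(F(s,a))-V_t(F(s,a'))|,$$
where $s$ ranges over the reachable states of layer $t-1$. Along any run, $V$ changes by at most $c_t$ in step $t$. Hence $R\le2\|c\|_1$.

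The *total variability* $\mathfrak V$ of Giliberti and Harris [GH] is defined like $\|c\|_1$, but with the absolute value inside the expectation. Thus $\|c\|_1\le\mathfrak V$.

All algorithms below are deterministic PRAM algorithms with polylogarithmic time, so work and processor count agree up to polylogarithmic factors. As in [GH], arithmetic has unit cost and $\omega$ is the exponent of parallel matrix multiplication. Let $\varepsilon\in(0,1/2)$ and $N=2n\ell\eta\sigma/\varepsilon$. Throughout, $\gamma>0$ is an arbitrarily small constant. Implied constants and polylogarithmic exponents may depend on it.

### The best previous result

The following theorem improves on work of Nisan, Karger–Koller, Mahajan–Ramos–Subrahmanyam, Sivakumar and Harris. I know of no later improvement, although I could not search the literature.

**Theorem ([GH, Theorem 2.2]).** Given the vectors $V_t$, one can compute with $\tilde O(n\ell\eta(\varepsilon^{-2}+\sigma))$ work a distribution of support $\varepsilon^{-2}\operatorname{polylog}N$ on which every test has error at most $\varepsilon\mathfrak V$.

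Computing the $V_t$ adds $\tilde O(n\ell\eta^\omega)$ work. For weights in $[0,1]$, $\mathfrak V$ can be as large as $n$. The bound for absolute error $\varepsilon$ is then cubic in $n$.

The simplified Theorem 1.1 of [GH] writes the error as $\lambda\varepsilon$ for a "Lipschitz value" $\lambda$. What is proved there is the case $\lambda=\mathfrak V$. The proof does not give $\lambda=1$ for bounded weights, and the statement is false for a per-coordinate Lipschitz constant (Proposition 10). I therefore compare with the precise theorem above.

### New results

The first result has the same hypotheses and cost as the theorem of [GH], and a stronger conclusion.

**Theorem 1.** Given the $V_t$, one can compute with $\tilde O(n\ell\eta(\varepsilon^{-2}+\sigma))$ work a distribution $D$ of support $O(\varepsilon^{-2}\log(2\ell\eta))$ such that every test satisfies
$$|\mathbb E_Df-\mathbb E_\Omega f|\le\varepsilon\min\{\|c\|_1,\ \sqrt n\,R\}.$$

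The second removes the variability altogether and has work almost linear in $n$.

**Theorem 2.** Suppose all weights lie in $[0,1]$, and let $\kappa=\min\{\varepsilon^{-2},\eta^{(\omega-1)/2}\}$. With
$$O\big(N^\gamma\, n\ell\,(\eta\kappa\varepsilon^{-2}+\eta\sigma+\eta^\omega)\big)$$
work, one can compute $D$ of support $O(\varepsilon^{-2}\log(2\ell\eta))$ such that $|\mathbb E_Df-\mathbb E_\Omega f|\le\varepsilon$ for every test.

Moreover, suppose some $\{0,1\}$-valued tests are declared *forbidden*, and their means sum to at most $\varepsilon/10$. Then they can all be made to vanish on the support of $D$.

A fooling distribution is usually built in order to search it for one good string. The third result finds such a string directly, without the $\varepsilon^{-2}$ term. It is also the main tool for Theorem 2.

**Theorem 3.** Let
$$\Phi(x)=\sum_{i=1}^{\ell}u_iM_{i,1}(x_1)\cdots M_{i,n}(x_n)w_i,$$
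with real $\eta\times\eta$ matrices $M_{i,t}(a)$, row vectors $u_i$ and column vectors $w_i$. Suppose a given $K\ge1$ bounds the Euclidean norms of the $u_i,w_i$ and the operator norms of all consecutive products $M_{i,t}(x_t)\cdots M_{i,t'}(x_{t'})$. Let $S$ be the input size, with matrices listed by their nonzero entries. Let $0<\zeta<1$ and $N_0=2n\ell\eta\sigma K/\zeta$. Then one can find $x$ with
$$\Phi(x)\le\mathbb E_\Omega\Phi+\zeta$$
in $\operatorname{polylog}N_0$ time and $O(N_0^\gamma(S+n\ell\eta^\omega))$ work.

Ordinary automata with weights in $[0,1]$ satisfy the hypothesis with $K=\sqrt\eta$. For such automata, binary inputs and absolute error $\varepsilon$, the worst-case bounds compare as follows.

| Result | Work |
|---|---|
| [GH] | $\tilde O(n^3\ell\eta\varepsilon^{-2}+n\ell\eta^\omega)$ |
| Theorem 1 | $\tilde O(n^2\ell\eta\varepsilon^{-2}+n\ell\eta^\omega)$ |
| Theorem 2 | $O(N^\gamma(n\ell\eta\kappa\varepsilon^{-2}+n\ell\eta^\omega))$ |
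| Theorem 3 (one good string) | $O(N^\gamma n\ell\eta^\omega)$ |

For constant $\varepsilon$, fooling therefore costs only a factor $N^\gamma$ more than the matrix products used to compute the expectations. I do not know how to remove $\kappa$ or $N^\gamma$, so Theorem 2 does not supersede Theorem 1 for all parameters.

Section 6 derives three consequences:

- The error $\varepsilon\|c\|_1$ can be replaced by $\varepsilon\|c\|_2$, within the work bound of Theorem 2.
- The Gale–Berlekamp game needs $O(n^{2+\gamma})$ work, against $\tilde O(n^{3.5})$ in [GH]. This is almost linear in the input size.
- MAX-CUT rounding needs $O(|E|n^{1+\gamma})$ work, against $\tilde O(|E|n^3)$ in [GH].

### Method and credit

The algorithm of [GH] sparsifies blocks of the input separately and adds their errors in absolute value. For Theorems 2 and 3, I give each block a short seed that makes its sparsification exactly unbiased. All seeds are then chosen together, so that the errors cancel.

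The halving scheme is adapted from REDUCE in [GH]. Measuring error through $V_t$ goes back to Braverman–Rao–Raz–Yehudayoff. Identity (5) is the decomposition of Forbes and Kelley [FK], used here to build a pessimistic estimator. The proof of (6) is the usual tensorization of maximal correlation. Lemma 6 combines conditional expectations with Plotkin's recursion for Reed–Muller codes, in the order used by successive-cancellation decoding. The reduction of the support size is a routine use of [GG].

## 2. A refinement scheme

We use the following theorem of Ghaffari and Grunau [GG, Theorem 1.3], also quoted in [GH].

> Given $A\in[0,1]^{a\times m}$ and $u\in[0,1]^m$, one can find $v\in\{0,1\}^m$ with $\tilde O(am)$ work such that $|(A(u-v))_i|=O(\sqrt{(Au)_i\log 2a}+\log 2a)$ for all $i$.

**Lemma 4.** Each of the following takes $\tilde O(am)$ work.

(a) Given $a$ vectors in $\mathbb R^m$, find $\chi\in\{\pm1\}^m$ such that $|\langle\chi,d\rangle|=O(\log^2(2am))\|d\|_2$ for each given vector $d$.

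(b) Given the values of $a$ functions on a list of $m$ strings, find a sublist of size $O(\varepsilon^{-2}\log 2a)$ that changes each average by at most $\varepsilon$ times the range of that function.

*Proof.* (a) Entries of $d$ smaller in magnitude than $\|d\|_\infty/m$ contribute at most $\|d\|_2$ in total. Split the other entries into $O(\log 2m)$ classes, each having one sign and magnitudes within a factor of two. Scale each class into $[1/2,1]$ and make it a separate row. Apply [GG] with $u_j=1/2$, and put $\chi=2v-1$. A scaled class with $k\ge1$ entries has norm at least $\sqrt k/2$ and discrepancy $O(\sqrt k\log(2am))$. Summing over the classes proves the claim.

(b) Let $m_0=C\varepsilon^{-2}\log 2a$. We may assume $m>m_0$. Rescale the functions to $[0,1]$, add the constant function $1$, and apply [GG] with $u_j=m_0/m$. For large $C$, each sum and the size of the sublist are within $\varepsilon m_0/4$ of their targets. ∎

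### The scheme

Pad $n$ to a power of two, and let $m\ge2$ be a power of two. Round the cumulative probabilities of each $\Omega_t$ to multiples of $2^{-b}$. This changes $\Omega_t$ by at most $\sigma2^{-b}$ in total variation. The rounded law is uniform on an implicit sorted list of $2^b$ symbols.

We maintain a partition of the positions into consecutive *blocks*. Each block has $m$ *cells*, and each cell is an implicit list of strings for that block. The law $\mu$ of a block picks a uniform cell and then a uniform entry of that cell. Different blocks are independent.

Initially the blocks have length one, and every cell is the full list of $2^b$ symbols. There are two operations.

- **Round.** In every block, choose $\chi\in\{\pm1\}^m$. Replace cell $j$ by its first half if $\chi_j=1$, and by its second half otherwise. Call the new block law $\mu^\chi$.
- **Merge.** When all cells are singletons, join adjacent blocks in pairs. If their strings are $x^1,\dots,x^m$ and $y^1,\dots,y^m$, the new cell $j$ is $(x^jy^1,\dots,x^jy^m)$. This does not change the overall law.

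After $T=b+\log_2n\log_2m$ rounds, the law is uniform on a list of $m$ complete strings.

Let $\phi$ be a function of a block's string. Let $d_j$ be half the difference between its averages on the first and second halves of cell $j$. Then $d_j^2$ is at most the variance of $\phi$ within that cell. Therefore
$$\mathbb E_{\mu^\chi}\phi-\mathbb E_\mu\phi=\frac1m\sum_j\chi_jd_j,\qquad \frac1m\sum_jd_j^2\le\operatorname{Var}_\mu\phi.\tag{1}$$
In particular, $\mu$ is exactly the average of $\mu^\chi$ and $\mu^{-\chi}$.

**Lemma 5.** Fix a block and, for each automaton, a function $U$ on the block's last layer. For each state $s$ in its first layer, prescribe at most two functions $\phi$, each a polynomial of degree at most two in $U(F(s,x))$. With $\tilde O(\ell\eta(m+\sigma))$ work one can find $\chi$ such that all of them satisfy
$$|\mathbb E_{\mu^\chi}\phi-\mathbb E_\mu\phi|\le\delta\sqrt{\operatorname{Var}_\mu\phi},\qquad\delta:=\frac{C\log^2(Nm)}{\sqrt m}.$$

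*Proof.* By (1) and Lemma 4(a), it suffices to compute the half-cell averages of $U(F(s,x))$ and of its square.

In the first $b$ rounds, a half-cell is an interval of the sorted list. Its averages come from weighted prefix sums over the symbols and binary search.

In later rounds, a half-cell is one left string followed by an interval of right strings. We store the table $s\mapsto F(s,x)$ for each left and right string. For each middle state we compute prefix sums over the right strings. Each average then takes $O(1)$ lookups. When the cells become singletons, we obtain their tables by composition, with $O(\ell\eta m)$ work. ∎

## 3. Proof of Theorem 1

Choose $b=\lceil\log_2(\sigma/\delta^2)\rceil$, and choose $m=\tilde O(\varepsilon^{-2})$ so that $12(T+1)\delta\le\varepsilon/2$.

For a block $I=(t,t']$ and a state $s$ of layer $t$, put
$$Z_s(x)=V_{t'}(F(s,x))-V_t(s).$$
In every round and block, apply Lemma 5 to all $Z_s$ and $Z_s^2$. The total work is as claimed.

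Fix a nonconstant test and consider only its reachable states. The guarantees of Lemma 5 are invariant under affine rescaling of the weights. We may therefore assume $R=1$ and $0\le V\le1$ on these states. For the current block law, define
$$e=\mathbb EZ_s,\qquad \nu=\mathbb EZ_s^2,\qquad q=\mathbb E\big[V_{t'}(F(s,x))^2\big]-V_t(s)^2=\nu+2V_t(s)e.$$
At the end, the value of $e$ at the start state is the error of the test.

A merge gives
$$e=e_{\rm left}+\mathbb E\,e_{\rm right},\qquad q=q_{\rm left}+\mathbb E\,q_{\rm right},\tag{2}$$
where the expectations are over the middle state. Let primes denote values after a round, and put $\xi=\delta\sqrt\nu$. Since $|Z_s|\le1$, Lemma 5 gives
$$|e'-e|\le\xi,\qquad|\nu'-\nu|\le\xi,\qquad|q'-q|\le3\xi.\tag{3}$$
Initially, the only error comes from rounding the probabilities, so the block $\{t\}$ has $|e|\le\delta^2c_t\le\delta^2$.

**The first bound.** We have $\sqrt\nu\le\sum_{t\in I}c_t$. By (2), (3) and induction, $|e|\le(r+1)\delta\sum_{t\in I}c_t$ after $r$ rounds. The final error is thus at most $\varepsilon\|c\|_1/2$.

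**The second bound.** Put $\rho=\delta\sqrt n$. We show that the final error is at most $12(T+1)\rho$. This is trivial if $\rho>1/(8T)$, so assume otherwise. We claim that after $r$ rounds, every block and reachable state satisfies
$$(1-4r\rho)|e|\le2r\rho\,q+4(r+1)|I|\delta^2/\rho.\tag{4}$$
This holds initially, and merges preserve it by (2).

Consider a round. From $\nu\le\nu'+\delta\sqrt\nu$ we get $\sqrt\nu\le\sqrt{\nu'}+\delta$. Hence
$$\xi\le\delta\sqrt{\nu'}+\delta^2\le\rho\nu'+2\delta^2/\rho\le\rho(q'+2|e'|)+2\delta^2/\rho.$$
By (3), (4) and $6r\rho\le1$,
$$(1-4r\rho)|e'|\le2r\rho\,q'+4(r+1)|I|\delta^2/\rho+2\xi.$$
Substituting the bound on $\xi$ proves (4) for $r+1$.

At the end we have $q\le1$, $|I|=n$ and $1-4T\rho\ge1/2$. So (4) gives $|e|\le12(T+1)\rho\le\varepsilon\sqrt n/2$.

Finally, apply Lemma 4(b) with accuracy $\varepsilon/4$. This adds error at most $\varepsilon R/4\le(\varepsilon/2)\min\{\|c\|_1,\sqrt nR\}$. ∎

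## 4. Proof of Theorem 3

### 4.1 Rounding a low-degree polynomial with few queries

A *$d$-register source* generates signs $z_1,\dots,z_B$ as follows. It has $d$ registers, which initially hold independent uniform signs. At position $t$ it redraws a prescribed subset of the registers. It then outputs a prescribed function, depending on $t$, of the registers. A fixed string is a $0$-register source.

**Lemma 6.** Let $B$ be a power of two and $d$ a constant. Let $Q:\{\pm1\}^B\to\mathbb R$ have degree less than $2^d$. One can find $z$ with $Q(z)\le\mathbb E_{\rm unif}Q$ using $\operatorname{polylog}(2B)$ adaptive queries and $\tilde O(B)$ other work. Each query asks for the mean of $Q$ under a source with at most $d$ registers.

*Proof.* If $d=0$, then $Q$ is constant and any string will do. If $B=1$, query both points. Otherwise use the bijective substitution
$$z(\alpha,\tau)=(\alpha_1,\alpha_1\tau_1,\ \alpha_2,\alpha_2\tau_2,\ \dots),\qquad\alpha,\tau\in\{\pm1\}^{B/2}.$$
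Put $Q'(\tau)=\mathbb E_\alpha Q(z(\alpha,\tau))$. A multilinear monomial survives this average only if it contains both or neither of the variables of every pair. Its degree is then halved. So $\deg Q'<2^{d-1}$.

Recursively find $\tau^*$ with $Q'(\tau^*)\le\mathbb EQ'$. Then recurse on $Q''(\alpha)=Q(z(\alpha,\tau^*))$, which has degree less than $2^d$, to obtain $\alpha^*$. We have
$$Q(z(\alpha^*,\tau^*))\le\mathbb EQ''=Q'(\tau^*)\le\mathbb EQ'=\mathbb EQ.$$

A query for $Q''$ becomes a query for $Q$ with the same registers, by stretching each position to two positions. A query for $Q'$ needs one more register, which holds $\alpha_t$ and is redrawn at every odd position. By induction, $d$ registers suffice.

A path in the recursion tree has at most $\log_2B$ steps, and at most $d$ of them pass to $Q'$. The tree therefore has $O((1+\log_2 B)^{d+1})$ nodes. Each query can be written down with $\tilde O(B)$ work. ∎

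### 4.2 A low-degree estimator for one round

Run the scheme with $m=\Theta(N_0^{\gamma/3})$. Since $|\Phi|\le\ell K^3$, some $b=O(\log N_0)$ ensures that the initial rounding changes $\mathbb E\Phi$ by at most $\zeta/2$. Choose an even constant $k=k(\gamma)\geq 2$ such that
$$2\ell nK^4m^{-k/2}\le\zeta/(2T).$$
We will perform each round so that the mean of $\Phi$ increases by at most the left-hand side. The best of the final $m$ strings then satisfies the theorem.

Number the current blocks $t=1,\dots,B$. Give each block a seed $y=(y^0,y')\in\mathbb F_2\times\mathbb F_2^{\log_2m}$. Index its cells by $j\in\mathbb F_2^{\log_2m}$ and set
$$\chi_j(y)=(-1)^{y^0+\langle y',j\rangle}.$$
For a uniform seed, these signs have mean zero and are pairwise orthogonal. By (1), the change $\mathbb E_{\mu^{\chi(y)}}\phi-\mathbb E_\mu\phi$ has mean zero and second moment at most $\operatorname{Var}_\mu(\phi)/m$, for every $\phi$.

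Fix one summand of $\Phi$ and omit its index $i$. Let $\mathbf M_t$ be the product of its matrices over block $t$, viewed as a function of that block's string. Define
$$P_t=\mathbb E_{\mu_t}\mathbf M_t,\qquad G_t(y_t)=\mathbb E_{\mu_t^{\chi(y_t)}}\mathbf M_t,\qquad A_t(y_t)=G_t(y_t)-P_t.$$
Then $\mathbb EA_t=0$. Consecutive products of the $G_t$ are averages of consecutive products of input matrices, so they have norm at most $K$. The mean of $\Phi$ after the round is
$$\Psi(y)=\sum_i uG_1(y_1)\cdots G_B(y_B)w,$$
and the mean before the round is $\mathbb E_y\Psi$.

Expand $u(P_1+A_1)\cdots(P_t+A_t)$, and let $h_t^j$ be the sum of the terms with exactly $j$ factors $A$. Thus $h_0^0=u$, all other $h_0^j$ and all $h_t^{-1}$ vanish, and
$$h_t^j=h_{t-1}^jP_t+h_{t-1}^{j-1}A_t.$$
Put $g_t=h_{t-1}^{k-1}A_t$. Grouping the terms with at least $k$ factors $A$ by the position of the $k$-th such factor gives
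$$uG_1\cdots G_Bw=\sum_{j<k}h_B^jw+\sum_{t=1}^Bg_t\,G_{t+1}\cdots G_Bw.\tag{5}$$

For independent uniform seeds, we claim that
$$\mathbb E\|g_t\|^2\le\theta^2,\qquad\theta:=K^2m^{-k/2}.\tag{6}$$

To prove this, for $J\subseteq[t]$ let $H_J$ be the term of the expansion that has $A_r$ at the positions $r\in J$ and $P_r$ elsewhere. Let $\widetilde H_J$ be the same term with each $A_r$ replaced by $\mathbf M_r-P_r$, where the block strings are drawn independently from the $\mu_r$.

The $H_J$ are mutually orthogonal in $L^2$, because the $A_r$ are independent and centered. The same holds for the $\widetilde H_J$. For any fixed row vector $a$ and matrix $C$, the second-moment bound above, applied to each coordinate, gives
$$\mathbb E\|aA_rC\|^2\le m^{-1}\,\mathbb E\|a(\mathbf M_r-P_r)C\|^2.$$
Replacing one factor at a time yields $\mathbb E\|H_J\|^2\le m^{-|J|}\mathbb E\|\widetilde H_J\|^2$. Now $g_t$ is a sum of distinct terms $H_J$ with $|J|=k$. Hence
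$$\mathbb E\|g_t\|^2\le m^{-k}\sum_{J\subseteq[t]}\mathbb E\|\widetilde H_J\|^2=m^{-k}\,\mathbb E\|u\mathbf M_1\cdots\mathbf M_t\|^2\le m^{-k}K^4,$$
which proves (6).

Define the estimator
$$Q(y)=\sum_i\Big[\sum_{j<k}h_B^jw+K^2\sum_{t=1}^B\Big(\theta+\frac{\|g_t\|^2}{\theta}\Big)\Big].$$
It has three properties.

1. $\Psi(y)\le Q(y)$ for every $y$. This follows from (5) and $\|g\|\le\theta+\|g\|^2/\theta$.
2. $\mathbb EQ\le\mathbb E\Psi+2\ell nK^4m^{-k/2}$. This follows from (6), because $\sum_ih_B^0w=\mathbb E\Psi$ and $\mathbb Eh_B^j=0$ for $j\ge1$.
3. $Q$ is a sum of functions that each depend on at most $2k$ seeds.

We fix the seeds in $1+\log_2m$ phases. Phase $j$ fixes bit $j$ of every seed. Consider the mean of $Q$ as a function of these $B$ bits, with earlier bits fixed and later bits uniform. By property 3, this function has degree at most $2k$. Apply Lemma 6 to it, with a constant $d$ such that $2^d>2k$.

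No phase increases the conditional mean of $Q$. The final seeds therefore satisfy $\Psi(y)\le Q(y)\le\mathbb EQ$, and property 2 gives the required bound for the round. It remains to answer the queries of Lemma 6.

### 4.3 Answering the queries

**Lemma 7.** Given the matrices $P_t$ and $A_t(y)$, each query can be answered exactly with $\tilde O(mn\ell\eta^\omega)$ work.

*Proof.* The register contents $r_t$ form a Markov chain on $2^d=O(1)$ states, with known transition matrices $\Pi_t$. Given this chain, the seeds are independent, and the law of $y_t$ depends only on $r_t$.

For one summand of $\Phi$ and $0\le a,a'<k$, define the $\eta\times\eta$ matrices
$$X_t^{a,a'}(r)=\mathbb E\big[(h_t^a)^{\mathsf T}h_t^{a'}\,\mathbf 1_{r_t=r}\big].$$
They are known for $t=0$. Set them to zero when a superscript is negative. Put $\bar X_t^{a,a'}(r)=\sum_{r'}\Pi_t(r',r)X_{t-1}^{a,a'}(r')$. The recurrence for $h$ gives
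$$X_t^{a,a'}(r)=P_t^{\mathsf T}\bar X_t^{a,a'}(r)P_t+Y_t^{a,a'}(r),\tag{7}$$
where
$$Y_t^{a,a'}(r)=\mathbb E\Big[A_t^{\mathsf T}\bar X_t^{a-1,a'}(r)P_t+P_t^{\mathsf T}\bar X_t^{a,a'-1}(r)A_t+A_t^{\mathsf T}\bar X_t^{a-1,a'-1}(r)A_t\ \Big|\ r_t=r\Big].$$

Process the $k^2$ pairs $(a,a')$ in increasing order of $a+a'$. For the current pair, the $Y_t$ depend only on earlier pairs. We compute them for all $t$ in parallel by enumerating the at most $2m$ values of $y_t$.

Equation (7) then says that $X_t$ is the image of $X_{t-1}$ under a known affine map
$$X\mapsto\Lambda_{\Pi,P}X+Y,\qquad(\Lambda_{\Pi,P}X)(r)=\sum_{r'}\Pi(r',r)\,P^{\mathsf T}X(r')P.$$
Such maps are closed under composition. Applying $(\Pi,P,Y)$ and then $(\Pi',P',Y')$ gives
$$(\Pi\Pi',\ PP',\ \Lambda_{\Pi',P'}Y+Y'),$$
which costs $O(1)$ products of $\eta\times\eta$ matrices. A parallel prefix computation thus gives all the $X_t^{a,a'}$. From them we obtain
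$$\mathbb E\|g_t\|^2=\sum_r\mathbb E\big[\operatorname{tr}\big(A_t^{\mathsf T}\bar X_t^{k-1,k-1}(r)A_t\big)\ \big|\ r_t=r\big].$$

The first moments $v_t^a(r)=\mathbb E[h_t^a\mathbf 1_{r_t=r}]$ satisfy
$$v_t^a(r)=\sum_{r'}\Pi_t(r',r)\big(v_{t-1}^a(r')P_t+v_{t-1}^{a-1}(r')\,\mathbb E[A_t\mid r_t=r]\big),$$
and are computed in the same way. These quantities determine the mean of $Q$. ∎

Finally, we account for constructing $P_t$ and $A_t(y)$. In the first $b$ rounds, the average matrix of a half-cell is a weighted sum of input matrices. Later, it is the stored matrix of one left string times an average of at most $m$ stored matrices of right strings. Each $G_t(y)$ is an average of $m$ half-cell matrices. The cost per round is therefore $\tilde O(m^2(S+n\ell\eta^\omega))$.

There are polylogarithmically many rounds and queries, and $m^2=O(N_0^{2\gamma/3})$. This proves Theorem 3. ∎

## 5. Proof of Theorem 2

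Put $\varepsilon_0=\varepsilon/10$ and fix an integer $p\ge4/\gamma$. We run the scheme with a value $m=\tilde O((\ell\eta)^{1/p}\varepsilon^{-2})$ specified below. Choose $b=O(\log N)$ so that the initial rounding errors of all tests sum to at most $\varepsilon_0$.

**Two choices per block.** Consider a round with blocks $t=1,\dots,B$. For each automaton, compute the transition matrices $P_t$ of the current block laws. Then compute $U_t=P_{t+1}\cdots P_BW$, where $W$ is the vector of final weights.

In block $t$, apply Lemma 5 to the functions $U_t(F(s,x))$, obtaining $\chi$. For $z_t=\pm1$, let $G_t(z_t)$ be the transition matrix of $\mu_t^{z_t\chi}$. These two matrices average to $P_t$, and
$$G_t(z_t)U_t=U_{t-1}+z_ta_t,\qquad a_t(s)^2\le\delta^2v_t(s),\tag{8}$$
where $v_t(s)=\operatorname{Var}_{\mu_t}U_t(F(s,x))$.

Fix a test. Given $z\in\{\pm1\}^B$, let $s_0,\dots,s_B$ be its state sequence under the matrices $G_t(z_t)$, and set
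$$Y=\sum_tz_ta_t(s_{t-1}).$$
Telescoping (8) shows that choosing $z$ changes the mean of the test by exactly $\mathbb E[Y\mid z]$.

**A moment bound independent of $n$.** Let $z$ be uniform. Then $Y$ is a sum of martingale differences. Also, $(s_t)$ is a Markov chain with matrices $P_t$, so $U_t(s_t)$ is a martingale with values in $[0,1]$. Consequently
$$\mathbb E\Big[\sum_{t'\ge t}v_{t'}(s_{t'-1})\ \Big|\ s_0,\dots,s_{t-1}\Big]=\operatorname{Var}(W(s_B)\mid s_{t-1})\le1.$$
Applying this repeatedly, to the largest index first, gives
$$\mathbb E\Big(\sum_tv_t(s_{t-1})\Big)^p\le p!\sum_{t_1\le\dots\le t_p}\mathbb E\prod_{j}v_{t_j}(s_{t_j-1})\le p!.$$
Burkholder's inequality states that martingale differences $d_t$ satisfy $\mathbb E(\sum d_t)^{2p}\le C_p\mathbb E(\sum d_t^2)^p$. With (8), it gives $\mathbb EY^{2p}\le C_p\,p!\,\delta^{2p}$. Therefore
$$H(z):=\sum_{\text{tests}}\mathbb E[Y^{2p}\mid z]\quad\text{satisfies}\quad\mathbb E_zH\le H_0:=C_p\,p!\,\ell\eta\,\delta^{2p}.$$

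**Choosing the signs.** The function $H$ has the form required by Theorem 3. For each automaton, use matrices indexed by pairs $(s,j)$ with $0\le j\le2p$. The entry from $(s,j)$ to $(s',j')$ is zero for $j>j'$, and otherwise equals
$$G_t(z_t)(s,s')\binom{j'}{j}\big(z_ta_t(s)\big)^{j'-j}.$$
By the binomial theorem, these matrices propagate the moments of the partial sums of $Y$. Take $u$ to be the indicator of all pairs $(s,0)$, and $w$ the indicator of all pairs $(s,2p)$. An entry of a consecutive product is $\binom{j'}{j}$ times a moment of an interval sum, restricted to one end state. Since $|a_t|\le1$, it is at most $(2n)^{2p}$ in magnitude.

Let $\beta(z)$ be the sum of the means of the forbidden tests after choosing $z$. It also has the required form. Its average over $z$ is its current value $\beta_{\rm old}$.

Set $\zeta=\varepsilon_0/(2T)$ and apply Theorem 3 to $\beta+\zeta H/H_0$. We obtain $z$ with
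$$\beta(z)+\zeta H(z)/H_0\le\beta_{\rm old}+2\zeta.\tag{9}$$
Here $N_0=N^{O(p)}$. Using Theorem 3 with a sufficiently small constant exponent, the call costs $O(N^{\gamma/2}n\ell\eta^\omega)$.

**Error.** Initially $\beta\le2\varepsilon_0$. By induction, the right side of (9) is at most $3\varepsilon_0$ in every round. Hence $H(z)\le6TH_0$. By Jensen's inequality, each round changes the mean of each test by at most
$$(6TH_0)^{1/(2p)}=O\big((T\ell\eta)^{1/(2p)}\delta\big).$$
Choose $m=\tilde O((\ell\eta)^{1/p}\varepsilon^{-2})$ so that this is at most $\varepsilon_0/T$.

The final list has error at most $2\varepsilon_0$. Delete every string on which a forbidden test equals one. This removes at most a $3\varepsilon_0$ fraction of the list, so it changes each average by at most $3\varepsilon_0$. Then apply Lemma 4(b) with accuracy $\varepsilon_0$. The total error is at most $6\varepsilon_0<\varepsilon$.

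**Work.** It remains to bound the cost of one transition matrix of one block law.

In the first $b$ rounds, we find the probability of each symbol by sorting the cell endpoints and taking prefix sums. The matrix then costs $\tilde O(m+\sigma\eta+\eta^2)$.

In later rounds, suppose the cells have length $g\le m$. There are two methods.

- Enumerate all $mg$ strings using the stored tables. This costs $\tilde O(mg\eta+\eta^2)$.
- Group the cells by their interval of right strings. There are at most $m/g$ groups. Each contributes the sum of its left matrices times the average of its right matrices, divided by $m$. This costs $\tilde O(m\eta+(m/g)\eta^\omega)$.

Use the first method when $g\le\eta^{(\omega-1)/2}$, and the second otherwise. The cost is
$$\tilde O\big(m\eta\min\{m,\eta^{(\omega-1)/2}\}+\eta^2\big)\le\tilde O\big((\ell\eta)^{2/p}\,\eta\kappa\varepsilon^{-2}+\eta^2\big).$$
There are $O(n\ell T)$ such matrices. Adding the products that give the $U_t$, the calls to Lemma 5 and the calls to Theorem 3 gives the stated bound. ∎

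## 6. Consequences

### Square-root error for Lipschitz tests

**Corollary 8.** Suppose each automaton has one start state and arbitrary real weights, and we are given positive bounds $L_i\ge\|c(f_i)\|_2$. Within the work bound of Theorem 2, one can compute $D$ of support $O(\varepsilon^{-2}\log^2N)$ with error at most $\varepsilon L_i$ on each $f_i$.

*Proof.* Compute the means by matrix products, and put $h=C\sqrt{\log N}$. Azuma's inequality gives
$$\Pr(|f_i-\mathbb Ef_i|>hL_i)\le2N^{-C^2/2}.$$
Declare these events forbidden, using a second copy of each automaton. Clip $f_i$ to the interval $\mathbb Ef_i\pm hL_i$. Since $|f_i-\mathbb Ef_i|\le\sqrt nL_i$, clipping changes the mean by at most $\varepsilon L_i/2$ for large $C$.

Rescale to $[0,1]$ and apply Theorem 2 with accuracy $\varepsilon/(4h)$. The clipped test has error at most $\varepsilon L_i/2$, and it equals $f_i$ on the support of $D$. ∎

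For tests that are $\lambda$-Lipschitz in each coordinate, this gives error $\varepsilon\lambda\sqrt n$, compared with $\varepsilon\lambda n$ in [GH].

### The two applications of [GH]

**Corollary 9.**

(a) Given $A\in\{\pm1\}^{n\times n}$, one can find $x,y\in\{\pm1\}^n$ with $x^{\mathsf T}Ay\ge(\sqrt{2/\pi}-o(1))n^{3/2}$, using $O(n^{2+\gamma})$ work.

(b) Fix $\varepsilon>0$. Given a graph without isolated vertices, with edge weights $w_{ij}\ge0$ and unit vectors $v_i\in\mathbb R^n$ on its $n$ vertices, one can find a cut of weight at least
$$\sum_{ij\in E}w_{ij}\Big(\frac{\arccos\langle v_i,v_j\rangle}{\pi}-O(\varepsilon)\Big),$$
using $O(|E|n^{1+\gamma})$ work.

Since the maximum cut has at least half the total weight, (b) gives Goemans–Williamson rounding with an $O(\varepsilon)$ loss in the approximation ratio.

*Proof.* The cosine of an affine function of the inputs has the form required by Theorem 3, using $2\times2$ rotation matrices. Computing their entries to sufficient inverse-polynomial accuracy changes all products negligibly. The square of a linear form also has the required form, using the $3\times3$ binomial matrices of Section 5.

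(a) Let $h=\sqrt n\log n$. The triangle wave
$$\phi(z)=\operatorname{dist}(z,2h\mathbb Z)=\frac h2-\frac{4h}{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos(j\pi z/h)}{j^2}$$
satisfies $\phi(z)\le|z|$, with equality for $|z|\le h$. For uniform $y$ we have $\mathbb E|(Ay)_i|\sim\sqrt{2n/\pi}$. By Hoeffding's inequality, $\mathbb E\phi((Ay)_i)$ differs from this mean by $o(1)$.

Truncating the series at $j\le\log^2n$ changes $\phi$ by $O(\sqrt n/\log n)$ uniformly. Apply Theorem 3 to the negative of the truncated sum over all rows, with $\eta=2$, $\ell=O(n\log^2n)$ and $\zeta=1/2$. This gives $y$ with $\|Ay\|_1\ge(\sqrt{2/\pi}-o(1))n^{3/2}$. Choose $x_i$ to match the sign of $(Ay)_i$.

(b) Normalize the total weight to one. Fix a continuous periodic function $r:\mathbb R\to[0,1]$ that vanishes on $[-1/\varepsilon,0]$ and equals one on $[\varepsilon,1/\varepsilon]$. Fejér's theorem gives a trigonometric polynomial $\psi$, depending only on $\varepsilon$, with $0\le\psi\le1$ and $\|\psi-r\|_\infty\le\varepsilon$. Put
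$$\Gamma(z,z')=\psi(z)\psi(-z')+\psi(-z)\psi(z')-4\varepsilon-2\varepsilon^2(z^2+z'^2).$$
Then $\Gamma(z,z')\le\mathbf 1_{zz'<0}$ everywhere. If $|z|,|z'|\le1/\varepsilon$, this follows by comparison with $r$. Otherwise $\Gamma<0$.

Let $g$ be a standard Gaussian vector. Let $x_t$ be an odd, finite-valued quantization of $g_t$ with $\mathbb E(x_t-g_t)^2\le\varepsilon^4$. Its alphabet size depends only on $\varepsilon$. Put $z_i=\langle v_i,x\rangle$. The quantization errors are independent and centered, so $\mathbb Ez_i^2\le4$ and
$$\Pr(|z_i-\langle v_i,g\rangle|>\varepsilon)\le\varepsilon^2.$$

The Gaussian projections $\langle v_i,g\rangle$ and $\langle v_j,g\rangle$ have opposite signs with probability $\arccos\langle v_i,v_j\rangle/\pi$. Each has magnitude in $[2\varepsilon,1/\varepsilon-\varepsilon]$ except with probability $O(\varepsilon)$. Hence
$$\mathbb E\Gamma(z_i,z_j)\ge\frac{\arccos\langle v_i,v_j\rangle}{\pi}-O(\varepsilon).$$
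Apply Theorem 3 to $-\sum w_{ij}\Gamma(z_i,z_j)$, with $\eta=3$, $\ell=O_\varepsilon(|E|)$ and $\zeta=\varepsilon$. Output the cut $\{i:z_i\ge0\}$.

In both parts $N_0=n^{O(1)}$, so rescaling $\gamma$ gives the stated work. ∎

### A lower bound

**Proposition 10.** Let $B=2^b$ and $n=bB$. There are fewer than $B^2$ tests on $n$ uniform bits, each with $O(B)$ states per layer and $2$-Lipschitz in every coordinate, such that any distribution of support $m\le B$ has error at least $\sqrt{B/m-1}$ on one of them.

*Proof.* Split the input into $B$ groups $x^{(j)}$ of $b$ bits, and let $H$ be a $B\times B$ Hadamard matrix. For $i\le B$ and nonzero $a\in\mathbb F_2^b$, put
$$f_{i,a}(x)=\sum_jH_{ij}(-1)^{\langle a,x^{(j)}\rangle}.$$
Each test has mean zero and is computed by a counter and a parity bit.

Under a distribution $D$ of support $m$, each group has collision probability at least $1/m$. By Parseval's identity,
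$$\sum_{a\ne0}\big(\mathbb E_D(-1)^{\langle a,x^{(j)}\rangle}\big)^2\ge B/m-1.$$
Since $H^{\mathsf T}H=BI$, it follows that $\sum_{i,a}(\mathbb E_Df_{i,a})^2\ge B^2(B/m-1)$. ∎

These tests have $\|c\|_2\le2\sqrt n$. So for $m\le B/2$, the tradeoff between support and error in Corollary 8 is optimal up to logarithmic factors.
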